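\documentclass[11pt,reqno]{amsart}
\usepackage{amsmath,amssymb,enumerate}

\newtheorem{maintheorem}{Theorem}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\theoremstyle{definition}
\newtheorem{example}{Example}
\newcommand{\Vol}{\operatorname{Vol}}
\newcommand{\dd}{\,\mathrm{d}}
\newcommand{\cF}{\mathcal{F}}
\newcommand{\R}{\mathbb{R}}
\newcommand{\eps}{\varepsilon}

\begin{document}

\title[Regular representation of measures]{Sharp conditions for the regular representation of measures}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We study when a parametrised family of probability measures on a compact manifold with boundary can be represented by random maps that are uniformly bounded in $C^k$. We extend the representability theorem of Jost, Matveev, Portegies and Rodrigues to densities that are merely measurable in the space variable. For classes of densities with a monotone or regular radial decay profile, a Hardy-type inequality is necessary and sufficient. For arbitrary profiles, the Lipschitz problem is decided by a weighted Cheeger inequality. We also show that the two known obstructions do not characterise representability.
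\end{abstract}

\keywords{Markov chain, random maps, representation of measures, Hardy inequality}

\maketitle

\section{Introduction}

Let $\{\mu_x\}_{x\in X}$ be probability measures on a manifold $M$, indexed by the points of a second manifold $X$. To represent this family is to find a probability space $(\Omega,\mathbb P)$ and a map $T:X\times\Omega\to M$ such that $T(x,\cdot)$ has law $\mu_x$ for each $x$. Following \cite{JMPR}, we call the family \emph{boundedly $C^k$-representable} if the maps $T(\cdot,\omega)$ can be taken from a bounded subset of $C^k(X,M)$. Bounded Lipschitz representability is defined in the same way.

When $X=M$, the family is a Markov kernel, and a representation realises the chain as an iteration of independent random maps. Arguments about stochastic stability often need uniform control of the derivatives of these maps; see \cite{Kif86,JKR15}.

\subsection{Main results}
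Jost, Matveev, Portegies and Rodrigues \cite[Theorem 1]{JMPR} proved bounded $C^k$-representability for densities $\rho\in C^k(X\times M)$ that may vanish on $\partial M$. Their decay assumptions involve all mixed derivatives, up to order $k$, in the parameter $x$ and in the distance $t$ to the boundary.

We show that derivatives in the space variable are not needed at all. Theorem~\ref{th:A} gives bounded $C^k$-representability for densities that are only measurable on $M$, under assumptions that are strictly weaker than those of \cite{JMPR}.

We then determine the optimal decay condition. Consider all families with $\rho$ comparable to a profile $w$ and with $|D_x^\beta\rho|\le CE^{|\beta|}w$. For a monotone or regular radial profile, Theorem~\ref{th:B} states that they are all boundedly $C^k$-representable \emph{if and only if}
\[
\int_0^tE^kw\dd s\le Cw(t).
\]
Theorem~\ref{th:C} treats profiles with no structure at all. For $E=1$ and every $k$, a single affine family decides the whole class. For Lipschitz representations and integrable $E$, the exact condition is a weighted Cheeger inequality.

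These criteria concern classes of families. For an individual family, the natural conjecture is that the two obstructions in \cite[Section 7]{JMPR} are the only ones. We disprove this for every $k$ in Example~\ref{ex:bump} and Proposition~\ref{pr:root}.

\subsection{Previous work on representation of measures}
Continuous representations go back to Blumenthal and Corson \cite{BlC70}, and measurable ones to Kifer \cite{Kif86}. Quas \cite{Qua91} obtained smooth representations for smooth positive densities on closed manifolds, by a construction related to that of Moser \cite{Mos65}. Jost, Kell and Rodrigues \cite{JKR15} used optimal transport, under positivity and convexity assumptions. The closest work to ours is \cite{JMPR}, which combines Moser's coupling in the interior with monotone rearrangement along the rays of a collar. We borrow from it the separate treatment of the interior and of the rays. Our proof of necessity refines its test function argument.

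The smooth representations just mentioned come from regular transport maps. Derivatives of such a map in $x$ involve derivatives of the density in space. Our particles instead rest at a point until a threshold is crossed, and then leave along a prescribed path. They are labelled by the points under the graph of the density, as in rejection sampling.

The inequality displayed above is the case $p=1$ of the classical condition for weighted Hardy inequalities \cite{Muc72}. Dolera and Mainini \cite{DM} used Poincar\'e inequalities to prove Lipschitz continuity of kernels in Wasserstein distances. Lavenant \cite{Lav19} showed that the superposition principle fails for multi-dimensional parameters, and Proposition~\ref{pr:root} adapts his example.

\section{Main representability results}\label{se:main}

Throughout, $k\ge1$ is an integer, and $X$ and $M$ are compact manifolds of class $C^k$ and of positive dimension, possibly with boundary. The manifold $M$ is connected. We embed both in Euclidean spaces. The derivatives $D^\beta=D_x^\beta$ are computed in a fixed finite atlas of $X$ whose charts extend to their closures. Unless we say otherwise, $1\le|\beta|\le k$.

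We fix a collar $\partial M\times[0,1]\subset M$ of class $C^k$, with coordinates $(a,t)$. We also fix a measure $\Vol$ that has a positive continuous density in charts and is a product $\mathrm da\dd t$ on the collar. Absolutely continuous measures are identified with their densities. We write $f\asymp g$ if $f/g$ lies between two positive constants.

A family of probability measures is \emph{admissible} if it has a Borel density $\rho:X\times\mathring M\to(0,\infty)$ of class $C^k$ in $x$, such that $\rho$, $1/\rho$ and $D^\beta\rho$ are bounded on $X\times M'$ for each compact $M'\subset\mathring M$.

\subsection{Description of the representation}
It is convenient to allow any finite total mass. We say that $\{\nu_x\}$ is \emph{representable with bound $b$} if there is a finite Borel measure on
\[
\{f\in C^k(X,M):|D^\beta f|\le b\}
\]
whose image under $f\mapsto f(x)$ is $\nu_x$ for every $x$. For probability measures this gives a bounded $C^k$ representation. Since the space of maps is Polish, one can then take for $\Omega$ the manifold $M$ with any nonatomic probability measure, as in \cite{JMPR}. The transport maps of \cite{JMPR} are in addition piecewise regular on $M$. This cannot be expected for measurable densities, and we do not claim it.

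A family that does not depend on $x$ will be called \emph{static}. It is represented by constant maps. Representations can be added, and also integrated.

\begin{lemma}\label{le:mix}
Let $\{\nu_x^y\}$ be families that depend in a Borel way on a point $y$ of a standard $\sigma$-finite measure space, with integrable total mass. If each is representable with bound $b$, then so is $\{\int\nu_x^y\dd y\}$.
\end{lemma}

\begin{proof}
Consider the pairs $(y,\Lambda)$ such that $\Lambda$ has bound $b$ and has marginals $\nu^y_x$ for $x$ in a countable dense set. They form a Borel set. By the Jankov--von Neumann theorem \cite[Theorem 18.1]{Kec95}, such a set has a universally measurable section $y\mapsto\Lambda_y$. By weak continuity in $x$, all marginals of $\Lambda_y$ are correct. Now take $\int\Lambda_y\dd y$.
\end{proof}

Regularity in the space variable is already superfluous when the densities are bounded below.

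\begin{proposition}\label{pr:interior}
Let $\rho:X\times M\to[c,\infty)$, with $c>0$, be Borel and of class $C^k$ in $x$. Suppose that $\rho$ and $D^\beta\rho$ are bounded, and that $\int\rho(x,\cdot)\dd\Vol$ does not depend on $x$. Then $\{\rho(x,\cdot)\}$ is representable with a finite bound.
\end{proposition}

\subsection{Assumptions on the decay of the densities}
On the collar we put
\[
F(x,a,t)=\int_0^t\rho(x,a,s)\dd s,\qquad\lambda=(\rho/F)^{1/k},
\]
and we assume that $F$ is finite and of class $C^k$ in $x$. An interval $[s,t]\subset(0,1]$ is \emph{short} for $(x,a)$ if $F(x,a,t)\le2F(x,a,s)$. We require a constant $A\ge1$ and a Borel function $E=E(a,t)\ge0$ such that, for all $x$ and $a$:
\begin{enumerate}[(D1)]
\item $\sup_I\rho\le A\inf_I\rho$ on every short interval $I$;
\item $|D^\beta F|\le AF\lambda^{|\beta|}$;
\item $|D^\beta\rho|\le A\rho\,(\lambda+E)^{|\beta|}$, and $\int_IE^k\dd t\le A$ on every short interval $I$.
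\end{enumerate}

For comparison, the assumptions of \cite{JMPR} are that $\rho\in C^k(X\times M)$ is positive on $\mathring M$, and that for some functions $E_0,B\ge1$ of $(a,t)$,
\begin{equation}\label{eq:old}
|D^\beta\partial_t^j\rho|\le E_0^{|\beta|}B^j\rho,\qquad
\int_0^t|D^\beta\rho|\dd s\le\frac{E_0^{|\beta|}}{B}\rho,\qquad E_0^k\le AB,
\end{equation}
whenever $0\le|\beta|+j\le k$. The following is proved in Section~\ref{se:examples}.

\begin{proposition}\label{pr:old}
The assumptions of \cite{JMPR} imply \textup{(D1)--(D3)}, with $E=0$.
\end{proposition}

\subsection{Main Theorems}

\begin{maintheorem}\label{th:A}
Every admissible family that satisfies \textup{(D1)--(D3)} is boundedly $C^k$-representable.
\end{maintheorem}

To express optimality, we prescribe a \emph{profile} $w:X\times\mathring M\to(0,\infty)$ and a \emph{rate} $E:\mathring M\to[1,\infty)$. Both are Borel, and $w$, $1/w$ and $E$ are bounded away from $\partial M$. Let $\cF_k(w,E)$ be the class of admissible families for which there is a constant $C$ with
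\[
C^{-1}w\le\rho\le Cw,\qquad|D^\beta\rho|\le CE^{|\beta|}w.
\]

\begin{maintheorem}\label{th:B}
Let $w$ be bounded and $\cF_k(w,E)$ nonempty. Suppose that $w=w(x,t)$ and $E=E(t)$ on the collar, and that one of the following holds there:
\begin{enumerate}[\rm(a)]
\item $w$ is independent of $x$ and nondecreasing in $t$;
\item $w$ satisfies \textup{(D1)}.
\end{enumerate}
Then all families in $\cF_k(w,E)$ are boundedly $C^k$-representable if and only if there is a constant $C$ with
\begin{equation}\label{eq:hardy}
\int_0^tE(s)^kw(x,s)\dd s\le Cw(x,t)\qquad\text{for all }x\in X,\ t\in(0,1].
\end{equation}
\end{maintheorem}

\begin{maintheorem}\label{th:C}
Let $w$ be any profile that is independent of $x$, with $\mu=w\Vol$ a probability measure. Let $\sigma$ be the normalised volume on a closed coordinate ball $U\subset\mathring M$.
\begin{enumerate}[\rm(i)]
\item All families in $\cF_k(w,1)$ are boundedly $C^k$-representable if and only if the single family $\{(1-s)\mu+s\sigma\}_{s\in[0,1/2]}$ is.
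\item Let $\int E\dd\mu<\infty$. All families in $\cF_1(w,E)$ are boundedly Lipschitz representable if and only if there is a constant $C$ with
\begin{equation}\label{eq:cheeger}
\inf_{c\in\R}\int|h-c|E\dd\mu\le C\int|\nabla h|\dd\mu\qquad\text{for all }h\in C^1(M).
\end{equation}
\end{enumerate}
\end{maintheorem}

\subsection*{On the proofs}
All our representations rest on one observation. Let $\gamma:\R\to M$ be a $C^k$ path that equals $m$ for $\tau\le0$ and $z$ for $\tau\ge T$. Its \emph{occupation measure} $\operatorname{occ}\gamma$ is the image of Lebesgue measure on $[0,T]$. If $0\le g(x)\le G$, then the maps
\[
f_v(x)=\gamma(v-g(x)),\qquad v\in[0,G+T],
\]
taken with Lebesgue measure in $v$, represent the family
\begin{equation}\label{eq:belt}
g(x)\boldsymbol\delta_m+\operatorname{occ}\gamma+(G-g(x))\boldsymbol\delta_z .
\end{equation}
The mass in transit is static. It can be made small by traversing $\gamma$ faster, which only increases the bound on $f_v$. We attach such a path to each point $m$ and let $g(x)$ be the density there, so that no derivative in $m$ is ever taken.

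Near the boundary, the difficulty is to keep the mass in transit below the decaying density. We cut each ray into dyadic shells of constant mass, and we let each shell exchange particles with a much heavier shell further from the boundary.

\section{Measures with densities bounded away from zero}

A path is \emph{at rest} at a time when its derivatives of orders $1,\dots,k$ vanish. Fix a smooth nondecreasing function $\phi$ with $\phi=0$ on $(-\infty,0]$ and $\phi=1$ on $[1,\infty)$. The \emph{step} of duration $T$ from $Y$ to $Y'$ in $\R^n$ is the path $Y+\phi(\tau/T)(Y'-Y)$. Suppose that $Y$ and $Y'$ are independent, with densities at most $b$. Then the position at each time has density at most $2^nb$, because one of the two coefficients is at least $1/2$.

We need a version of \eqref{eq:belt} with several stops.

\begin{lemma}\label{le:stops}
Let $\Gamma:[0,r]\to M$ be a $C^k$ path that is at rest at the integers. Let $p_0,\dots,p_r\in C^k(X)$ be nonnegative, with constant sum $P$. For $\delta>0$, the family $\sum_ip_i(x)\boldsymbol\delta_{\Gamma(i)}+\delta\operatorname{occ}\Gamma$ is representable. The bound depends only on $r$, $\delta$ and the $C^k$-norms of $\Gamma$ and the $p_i$.
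\end{lemma}

\begin{proof}
For $1\le i\le r$ put $S_i=p_0+\dots+p_{i-1}+(i-1)\delta$. Let $\Gamma_i(\tau)=\Gamma(i-1+\tau)$ on $[0,1]$, extended by constants to a $C^k$ path on $\R$. For $v\in[0,P+r\delta]$, define in the ambient space
\[
f_v(x)=\Gamma(0)+\sum_{i=1}^r\Big[\Gamma_i\Big(\frac{v-S_i(x)}\delta\Big)-\Gamma(i-1)\Big].
\]
The windows $[S_i,S_i+\delta]$ are ordered, and the gaps they leave have lengths $p_0,\dots,p_r$. In the $i$-th window, the sum telescopes to $\Gamma_i((v-S_i)/\delta)$. In the gap of length $p_i$ it equals $\Gamma(i)$. So $f_v$ maps into $M$, and Lebesgue measure in $v$ gives the stated family.
\end{proof}

\begin{proof}[Proof of Proposition \ref{pr:interior}]
Normalise $\Vol(M)=1$, and let $P=\int\rho\dd\Vol$.

Two independent points of $M$ with bounded densities can be joined by a random path on $[0,1]$ that is at rest at both ends, is bounded in $C^k$, and has a uniformly bounded density at all times. Indeed, cover $M$ by finitely many coordinate balls and half-balls. Condition on the first chart containing each point, and link these two charts by a chain of overlapping charts. Then perform steps through independent uniform points of the overlaps.

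Since the first derivatives of $\rho$ are bounded, there are points $x_0,\dots,x_r$ and a $C^k$ partition of unity $\chi_i$ on $X$ such that
\[
g=\rho-\sum_i\chi_i\,\rho(x_i,\cdot)\qquad\text{satisfies}\qquad|g|\le c/8.
\]
Note that $\int g(x,\cdot)\dd\Vol=0$. Take independent points $Y_0,\dots,Y_{r+2}$, where $Y_i$ has density $(\rho(x_i,\cdot)-c/2)/(P-c/2)$ for $i\le r$, and the last two are uniform. Join them by a random path $\Gamma$ as above, and put
\[
p_i=(P-\tfrac c2)\chi_i\quad(i\le r),\qquad p_{r+1}=\tfrac c8+g(x,Y_{r+1}),\qquad p_{r+2}=\tfrac c8-g(x,Y_{r+1}).
\]
The mean of $\sum_ip_i\boldsymbol\delta_{Y_i}$ is $\rho-c/4$. For small $\delta$, the mean $\theta$ of $\delta\operatorname{occ}\Gamma$ is at most $c/4$. By Lemmas~\ref{le:stops} and~\ref{le:mix}, the family $\rho-c/4+\theta$ is representable. It remains to add the static measure $c/4-\theta$.
\end{proof}

\section{Radial transport near the boundary}

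\subsection{The problem on an interval}
The next lemma needs only an $L^k$ bound on the rate. This is what makes \eqref{eq:hardy} sufficient without any loss.

\begin{lemma}\label{le:interval}
Let $A\ge1$ and $R,\eps>0$, and let $I$ be a compact interval. Let $E:I\to[1,\infty)$ be Borel with $\int_IE^k\le A|I|$, and let $\sigma\le A/|I|$ be a probability density on $I$. Suppose that $g:X\times I\to[0,1]$ is Borel and of class $C^k$ in $x$, with $|D^\beta g|\le(E/R)^{|\beta|}$. If $P\ge\int_I\sup_xg(x,s)\dd s$, then the family
\[
g(x,\cdot)+\eps+\Big(P-\int_Ig(x,s)\dd s\Big)\sigma
\]
on $I$ is represented by maps with $|D^\beta f|\le C(A,\eps,k)\,|I|\,R^{-|\beta|}$. Each of these maps is constant on $\{x:g(x,\cdot)\equiv0\}$.
\end{lemma}

\begin{proof}
By scaling, we may take $I=[0,1]$.

\textbf{Step 1: A chain of intervals.} Split $I$ into two intervals carrying equal parts of $\int E^k$, and repeat. An interval $J$ of generation $n$ satisfies
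\[
|J|\le\int_JE^k\le A2^{-n}.
\]
Let $J'$ be one of its two children. Up to an isometry, $J=[0,r]$ and $J'=[0,r']$. Choose $j\ge0$ with $2^{-j-1}r<r'\le2^{-j}r$, and consider the list
\[
J,\quad[r/2,r],\quad[r/4,r/2],\quad\dots,\quad[2^{-j-1}r,2^{-j}r],\quad J'.
\]
Let $H$ run over the convex hulls of consecutive pairs in this list. Each $H$ lies in $J$, has length at least $|J'|$, and is at most three times as long as either member of its pair. No point lies in more than five of these hulls.

Discard the countably many endpoints of all generations. For any other $s\in I$, concatenate the lists along the nested intervals containing $s$. This gives intervals $J_0=I,J_1,J_2,\dots$ that shrink to $s$.

\textbf{Step 2: The paths.} Choose independent points $z_l$, uniform in $J_l$ for $l\ge0$, and $z_{-1}$ with law $\sigma$. The path $\gamma_s$ leaves $s$ at time $0$ and performs steps through $\dots,z_1,z_0,z_{-1}$. A step with hull $H$, in a list starting from generation $n$, is given the duration
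\[
T_H=\delta\,2^{n/(2k)}\,(y+y^{1/k}),\qquad y=E(s)^k|H|,
\]
where $\delta\in(0,1]$. For the last step we take $H=I$ and $n=0$.

The durations in generation $n$ add up to at most $C2^{-n/(2k)}E(s)^k$, so the total time is finite. Since $(y+y^{1/k})^i\ge y$ for $1\le i\le k$, in generation $n$ we have
\begin{equation}\label{eq:speed}
|\gamma_s^{(i)}|\le C|H|\,T_H^{-i}\le C\delta^{-k}2^{-n/(2k)}E(s)^{-k}.
\end{equation}
These derivatives tend to zero as $\tau\downarrow0$. Hence $\gamma_s$, extended by constants, is of class $C^k$ on $\R$.

\textbf{Step 3: The mass in transit.} Let $\theta=\int_I\mathbb E\operatorname{occ}\gamma_s\dd s$. A step contributes a density at most $CT_H/|H|$ on $H$. By Step~1 and H\"older's inequality, the list from $J$ to $J'$ therefore contributes to $\theta$ a density that is supported in $J$ and is at most
\[
C\delta\,2^{n/(2k)}\int_{J'}\big(E^k+E\,|J'|^{1/k-1}\big)\dd s\le C\delta\,2^{n/(2k)}\big(2^{-n}+2^{-n/k}\big).
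\]
Each $J$ has two children, and the intervals of one generation do not overlap. The last step contributes at most $C\delta$. Summing over $n$, we get $\theta\le C\delta$. We fix $\delta$ so that $\theta\le\eps$.

\textbf{Step 4: The maps.} Apply \eqref{eq:belt} to $\gamma_s$, with the function $g(\cdot,s)$ and $G(s)=\sup_xg(x,s)$. Average over the path and integrate over $s$. The maps $\gamma_s(v-g(x,s))$ then represent $g+\theta+(\int G-\int g)\sigma$. By \eqref{eq:speed} and the chain rule, their derivatives are at most
\[
CE(s)^{-k}(E(s)/R)^{|\beta|}\le CR^{-|\beta|}.
\]
Finally, add the static measure $\eps-\theta+(P-\int G)\sigma$.
\end{proof}

\subsection{Representation of a shell}
We now assume (D1)--(D3). The next lemma provides, for each shell $\{u/2\le F\le4u\}$, an auxiliary population $\alpha_u$ with whose help the shell can be represented. It is important that $\alpha_u$ does not depend on the density $\nu$ to be represented.

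\begin{lemma}\label{le:shell}
Fix $\vartheta\in(0,1]$. There are $u_0>0$ with $4u_0\le\inf F(\cdot,\cdot,1)$, and Borel functions $\alpha_u(x,a,t)\ge0$ for $u\in\{u_0,u_0/2,u_0/4,\dots\}$, with the following properties.
\begin{enumerate}[\rm(i)]
\item Each $\int_0^1\alpha_u\dd t$ is independent of $x$. The sum $\alpha=\sum_u\alpha_u$ and its primitive in $t$ are of class $C^k$ in $x$, and
\[
\alpha\le\frac\rho4,\qquad|D^\beta\alpha|\le C\rho\lambda^{|\beta|},\qquad\Big|D^\beta\int_0^t\alpha\dd s\Big|\le CF\lambda^{|\beta|}.
\]
\item Fix $a$ and $u$. Let $\nu(x,t)$ be Borel, of class $C^k$ in $x$, and zero unless $u/2\le F\le4u$. Suppose that
\[
0\le\nu\le\rho,\qquad\int_0^1\nu\dd t=\vartheta u,\qquad|D^\beta\nu|\le A'\rho\,(\lambda+E)^{|\beta|}.
\]
Then $\nu+\alpha_u$ is representable on $[0,1]$, with a bound that depends on $A'$ but not on $a$ or $u$.
\end{enumerate}
\end{lemma}

\begin{proof}
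We will choose a large integer $p$, then a small $c>0$, then a small $\eps>0$. Constants $C_0$ do not depend on these choices, and constants $C_p$ depend on $p$ but not on $c$ or $\eps$. No constant depends on $a$ or $u$. By admissibility, we can take $u_0>0$ with $2^{p+6}u_0\le\inf F(\cdot,\cdot,1)$. We suppress $a$ from the notation.

\textbf{Step 1: The scale of the shell.} For $-6\le j\le p+6$, define $q_j(x)$ by $F(x,q_j(x))=2^ju$. Put $L=q_1-q_0\le1$ and $\Delta=\min_j(q_{j+1}-q_j)$. By (D1), on $[q_j,q_{j+1}]$ the density $\rho$ is within a factor $A$ of $2^ju/(q_{j+1}-q_j)$. So adjacent gaps are comparable, and on $[q_{-6},q_{p+6}]$,
\begin{equation}\label{eq:scale}
q_{j+1}-q_j\asymp L,\qquad\rho\asymp u/L,\qquad\lambda\asymp L^{-1/k},
\end{equation}
with constants $C_p$. On $[q_{-2},q_3]$ the constants are of type $C_0$.

The functions $q_j$ are continuous. For $y$ near $x$, the interval between $q_j(x)$ and $q_j(y)$ is short for $y$. Hence
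\[
A^{-1}\rho(y,q_j(x))\,|q_j(y)-q_j(x)|\le|F(y,q_j(x))-F(x,q_j(x))|.
\]
By (D2), the pointwise Lipschitz constant of $q_j$ at $x$ is at most $C_0(F/\rho)^{1-1/k}$, evaluated at $(x,q_j(x))$. This is at most $C_pL^{1-1/k}$. Taking $j=0,1$, we see that $L^{1/k}$ is Lipschitz along paths in $X$, with a constant $C_0$.

Put $R=cL^{1/k}$. Nearby points $x,y\in X$ are joined by a path of length at most $2|x-y|$. So if $c$ is small in terms of $p$, then $|x-y|\le4R(x)$ implies
\begin{equation}\label{eq:slow}
\frac12\le\frac{R(y)}{R(x)}\le2,\qquad|q_j(x)-q_j(y)|\le\frac14\min\{\Delta(x),\Delta(y)\}.
\end{equation}
We also take $4c$ smaller than the diameter of $X$.

\textbf{Step 2: A Whitney cover.} Go through a fixed dense sequence in $X$. Accept a point as a centre $x_i$ if it lies in none of the closed balls $B_l=B(x_l,R(x_l))$ accepted before. Since $R$ has a positive minimum, this yields a finite cover of $X$.

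By \eqref{eq:slow} and volume counting, each ball $3B_i$ meets fewer than $N$ others, where $N$ depends only on the ambient dimension. Colour the balls greedily with $N$ colours, so that the balls $3B_i$ of one colour are disjoint.

From dilates of a fixed bump function we obtain a partition of unity $\chi_i$, with $\chi_i$ supported in $\frac32B_i$. We also obtain cutoffs $0\le\eta_i\le1$ that equal $1$ on $2B_i$ and are supported in $3B_i$. The derivatives $D^\beta$ of these functions are at most $C_0R^{-|\beta|}$. All choices are Borel in $a$.

For each colour $\kappa$, put
\[
e_j=\sum_i\chi_i\,q_j(x_i),\qquad e_j^\kappa=e_j+\sum_{i\in\kappa}\eta_i\,(q_j(x_i)-e_j),\qquad\chi^\kappa=\sum_{i\in\kappa}\chi_i.
\]
Then $e_j^\kappa=q_j(x_i)$ on $2B_i$ for $i\in\kappa$. By \eqref{eq:slow},
\begin{equation}\label{eq:e}
|e_j^\kappa-q_j|\le\Delta/4,\qquad|D^\beta e_j^\kappa|\le CL^{1-|\beta|/k}.
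\end{equation}

\textbf{Step 3: The auxiliary population.} By Step~1 there are constants $C_1,K\ge1$ of type $C_0$ such that
\begin{equation}\label{eq:K}
\rho(x,\cdot)\le\frac{C_1u}{L(x_i)}\ \text{ on }[q_{-1}(x),q_2(x)]\text{ for }x\in2B_i,\qquad C_1(q_3-q_{-2})\le KL.
\end{equation}
Fix a smooth probability density $\omega\le2$ on $\R$ that is positive exactly on $(0,1)$. Let $\omega[e,e']$ be its affine image on $[e,e']$. Define
\[
\sigma^\kappa=\omega[e_p^\kappa,e_{p+1}^\kappa],\qquad\xi^\kappa=\omega[e_{-4}^\kappa,e_{p+3}^\kappa],\qquad
\alpha_u=u\sum_\kappa\big((K-\vartheta\chi^\kappa)\sigma^\kappa+\eps\xi^\kappa\big).
\]
This function is nonnegative, has mass $u(NK-\vartheta+N\eps)$, and is supported in $[q_{-5},q_{p+4}]$.

The density $\sigma^\kappa$ is supported in $[q_{p-1},q_{p+2}]$ and is at most $4/(q_{p+1}-q_p)$. Hence $u\sigma^\kappa\le4A^22^{-p}\rho$. At a given $(x,t)$, at most four values of $u$ contribute such a term. We choose $p$ with $16NKA^22^{-p}\le1/8$.

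Similarly, $u\xi^\kappa\le C_p\rho$, and at most $p+10$ values of $u$ contribute. We choose $\eps$ so that these terms add up to at most $\rho/8$. Thus $\alpha\le\rho/4$.

By \eqref{eq:scale} and \eqref{eq:e}, we have $|D^\beta\alpha_u|\le CuL^{-1-|\beta|/k}$, on an interval of length at most $CL$. Fix $(x,t)$. For all $u$ outside the range $2^{-p-5}F\le u\le2^6F$, there is a common neighbourhood of $x$ on which $\alpha_u(\cdot,t)=0$ and $\int_0^t\alpha_u$ is constant. The boundedly many other terms obey the bounds in (i), by \eqref{eq:scale}. This proves (i).

\textbf{Step 4: The representation.} For each colour, consider the family $Ku\sigma^\kappa+\eps u\xi^\kappa$. It is represented by the maps
\[
(1-r)e_p^\kappa+re_{p+1}^\kappa\qquad\text{and}\qquad(1-r)e_{-4}^\kappa+re_{p+3}^\kappa,
\]
with the measures $Ku\,\omega(r)\dd r$ and $\eps u\,\omega(r)\dd r$. By \eqref{eq:e} their derivatives are uniformly bounded. On $2B_i$, for $i\in\kappa$, these maps are constant, and $\sigma^\kappa$ and $\xi^\kappa$ equal fixed densities $\sigma_i$ and $\xi_i$.

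Write $L_i=L(x_i)$ and $I=[q_{-3}(x_i),q_{p+2}(x_i)]$. Then $|I|\asymp L_i$, and on $I$ we have $\sigma_i\le C/|I|$ and $\xi_i\ge1/(CL_i)$. We apply Lemma~\ref{le:interval} on $I$ to
\[
g=\frac{L_i}{C_1u}\,\chi_i\nu,\qquad P=\frac{KL_i}{C_1},
\]
with time scale $L_i^{1/k}$ and rate $C(1+L_i^{1/k}E)$.

Its hypotheses hold for the following reasons. By \eqref{eq:slow} and \eqref{eq:K}, the function $g$ is at most $1$ and is supported in $[q_{-2}(x_i),q_3(x_i)]$. Hence $\int\sup_xg\le P$. The bounds on $D^\beta g$ follow from \eqref{eq:scale}. The $k$-th power of the rate has bounded mean on $I$ by (D3), since $I$ is a union of $p+5$ short intervals.

We take the small constant in Lemma~\ref{le:interval} so that, after multiplication by $C_1u/L_i$, it lies below $\eps u\xi_i$ on $I$. Adding a static measure, we obtain a representation $\Lambda_i$ of
\[
Ku\sigma_i+\eps u\xi_i+\chi_i(x)\big(\nu(x,\cdot)-\vartheta u\sigma_i\big).
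\]
Its maps satisfy $|D^\beta f|\le CL_i^{1-|\beta|/k}\le C$. They are constant outside $\frac32B_i$, and this constant has law $Ku\sigma_i+\eps u\xi_i$.

Now draw a map $f$ from the representation of colour $\kappa$. For each $i\in\kappa$, its value on $2B_i$ has this same law. Draw $f_i$ from $\Lambda_i$, conditioned on having that constant value, and replace $f$ by $f_i$ on $2B_i$. These balls are disjoint, so the new map is of class $C^k$ with a uniform bound. The new family is
\[
Ku\sigma^\kappa+\eps u\xi^\kappa+\chi^\kappa(\nu-\vartheta u\sigma^\kappa).
\]
Its sum over $\kappa$ is $\nu+\alpha_u$.
\end{proof}

\section{Proofs of the Main Theorems}

For $0<t_1<1$, we write $M_{t_1}$ for the compact connected manifold obtained by removing $\{t<t_1\}$ from $M$. We fix a smooth nonincreasing function $\Psi$ with $\Psi=1$ on $[0,1]$ and $\Psi=0$ on $[2,\infty)$.

\begin{proof}[Proof of Theorem \ref{th:A}]
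Put $\psi(v)=\Psi(v)-\Psi(2v)$, which is supported in $[1/2,2]$. Apply Lemma~\ref{le:shell} with $\vartheta=\int\psi\le1$.

The short interval on which $F$ grows from $F(t)/2$ to $F(t)$ shows that $F\le2At\rho$. Integrating gives $F(x,a,t)\le Ct^{1/(2A)}$. So we can fix $t_1\in(0,1)$ such that $F\le u_0$ for $t\le t_1$.

Let $c>0$ satisfy $4c\le\rho$ on $X\times M_{t_1}$. On the collar, put
\[
b=c\,\mathbf 1_{\{t\ge t_1\}},\qquad\rho'=\rho-\alpha-b,\qquad F'=\int_0^t\rho'\dd s,\qquad\nu_u=\psi(F'/u)\,\rho'.
\]
Then $\rho/2\le\rho'\le\rho$ and $F/2\le F'\le F$. So $\nu_u$ vanishes unless $u/2\le F\le4u$, and a change of variables shows that its mass on each ray is $\vartheta u$.

By Lemma~\ref{le:shell}(i), $F'$ and $\rho'$ satisfy the derivative bounds in (D2) and (D3) with larger constants. Hence $|D^\beta\nu_u|\le A'\rho(\lambda+E)^{|\beta|}$, with $A'$ independent of $a$ and $u$. By Lemma~\ref{le:shell}(ii), each $\nu_u+\alpha_u$ is representable along its ray, with a uniform bound. By Lemma~\ref{le:mix}, we may sum over $u$ and integrate over $a$. This represents
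\[
\sum_u(\nu_u+\alpha_u)=\Psi(F'/u_0)\,\rho'+\alpha.
\]

What remains of $\mu_x$ has density $b+(1-\Psi(F'/u_0))\rho'$ on the collar, and $\rho$ outside it. This density vanishes for $t<t_1$, is at least $c$ on $M_{t_1}$, and has constant mass. Its derivatives are bounded, because $\rho$, $D^\beta\rho$ and $\lambda$ are bounded for $t\ge t_1$. Proposition~\ref{pr:interior} on $M_{t_1}$ completes the proof.
\end{proof}

\begin{proof}[Proof of Theorem \ref{th:B}]
\textbf{Sufficiency in case (a).} Assume \eqref{eq:hardy}, and let $\rho\in\cF_k(w,E)$ have constant $C_1$. For small $t_1<1/2$, consider the nonempty intervals among
\[
J_j=\{t<t_1:2^{-j-1}<w(t)\le2^{-j}\},\qquad j\in\mathbb Z.
\]
By \eqref{eq:hardy}, $\int_{J_j}E^k\le2C$. Put $I_j=(\inf J_j,1]$ and $\theta=\eps\sum_j2^{-j}\mathbf 1_{I_j}$. Since $w$ is monotone, $\theta\le4\eps w$. We choose $\eps$ so that $\theta\le\rho/4$.

On each ray, apply Lemma~\ref{le:interval} on the closure of $I_j$ to
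\[
g=\frac{2^j}{C_1}(\rho-\theta)\mathbf 1_{J_j}.
\]
We take the rate $1+E\mathbf 1_{J_j}$, the small constant $\eps/C_1$, $R=1$, $P=|J_j|$, and $\sigma$ uniform on $[1/2,1]$. Multiply by $C_12^{-j}$, sum over $j$, and integrate over $a$. This represents
\[
(\rho-\theta)\mathbf 1_{\{t<t_1\}}+\theta+\pi(x,a)\sigma,\qquad
\pi=C_1\sum_j2^{-j}|J_j|-\int_0^{t_1}(\rho-\theta)\dd t.
\]
Here $0\le\pi\le Ct_1$. Since $E^kw$ is integrable, $\pi$ is of class $C^k$ in $x$ with bounded derivatives. For small $t_1$, the remainder is supported in $M_{t_1}$ and is at least $\rho/2$ there. So Proposition~\ref{pr:interior} applies to it.

\textbf{Sufficiency in case (b).} We verify the hypotheses of Theorem~\ref{th:A}. Since $\rho\asymp w$, every interval that is short for $\rho$ is covered by boundedly many intervals that are short for $w$. This gives (D1). Then (D3) follows from \eqref{eq:hardy}.

Let $G=\int_0^tE^kw\dd s$. We claim that $G\to0$ as $t\to0$, uniformly in $x$. If $E^k$ is integrable, this holds because $w$ is bounded. Otherwise it follows from $\partial_t\log G\ge E^k/C$. So $F$ can be differentiated $k$ times under the integral sign. With $j=|\beta|$, H\"older's inequality gives
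\[
|D^\beta F|\le C\int_0^tE^jw\dd s\le CG^{j/k}F^{1-j/k}\le CF\lambda^j,
\]
which is (D2).

\textbf{Necessity.} Suppose that \eqref{eq:hardy} fails. It then fails on $t\le1/2$. We claim that there are $x_i\in X$ and $0<s_i<t_i\le1/2$ such that
\[
m_i=\min\Big\{\int_{s_i}^{t_i}E^kw(x_i,s)\dd s,\ \int_{t_i}^1E^kw(x_i,s)\dd s\Big\},\qquad w_i=w(x_i,t_i)
\]
satisfy $m_i/w_i\to\infty$. If $\sup_x\int_0^{1/2}E^kw$ is finite, the second integral is at least a fixed multiple of the first, and the claim is immediate. Otherwise, choose $x_i$ and $s_i$ with $\int_{s_i}^{1/2}E^kw\to\infty$, and let $t_i$ split this integral in half. The claim follows because $w$ is bounded.

Let $G_i(t)$ be a positive multiple of $E^kw(x_i,\cdot)$ on $[s_i,t_i]$, a negative multiple on $(t_i,1]$, and zero elsewhere. We normalise the two integrals to $m_i$ and $-m_i$, so that $|G_i|\le E^kw(x_i,\cdot)$.

Let $h_i$ be a smooth function that decreases from $1$ to $0$ on a small interval ending at $t_i$ and contained in $(s_i,t_i]$. In both cases (a) and (b), we can arrange that
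\[
\int h_iG_i\dd t\ge m_i/2,\qquad\int|h_i'|\,w(x_i,t)\dd t\le Cw_i.
\]

Take any $\rho\in\cF_k(w,E)$. For $x$ close to $x_i$, we have $\rho(x,\cdot)\asymp\rho(x_i,\cdot)$ on $\{t\ge s_i\}$. Hence $w(x,\cdot)\asymp w(x_i,\cdot)$ there, with constants independent of $i$. Passing to a subsequence, we find disjoint closed coordinate balls $B(y_i,\tau_i)$ in the interior of $X$ on which this holds. The radii $\tau_i$ can be taken as small as we wish.

Let $\zeta$ be a smooth function supported in the open unit ball, with $\partial_1^k\zeta(0)=1$. With $\eps_i=(w_i/m_i)^{1/2}$, define
\[
\tilde\rho=\rho+\sum_i\eps_i\tau_i^k\,\zeta\Big(\frac{x-y_i}{\tau_i}\Big)G_i(t).
\]
We require $\tau_i\sup_{[s_i,1]}E\le1$. Then the derivatives of order $j\le k$ of the $i$-th term are at most $C\eps_iE^jw$. The terms have disjoint supports and mean zero, and $\eps_i\to0$. So after finitely many terms are discarded, $\tilde\rho\in\cF_k(w,E)$.

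Let $\mathfrak t\in C^k(M)$ equal $t$ on $\{t\le1/2\}$ and exceed $1/2$ elsewhere. Put
\[
\Phi_i(x)=\int h_i(\mathfrak t)\,\tilde\rho(x,\cdot)\dd\Vol,\qquad
d_i=\big|\partial_1^k\Phi_i(y_i)-\partial_1^k\Phi_i(y_i+\tau_ie_1)\big|.
\]
The contribution of $\rho$ to $\Phi_i$ is of class $C^k$, because $1-h_i(\mathfrak t)$ vanishes near $\partial M$. So we may take $\tau_i$ so small that it contributes at most $w_i$ to $d_i$. We also require $\tau_i\|h_i\|_{C^{k+1}}\le w_i$. The perturbation then gives
\[
d_i\ge c\,\eps_im_i-w_i=(c/\eps_i-1)\,w_i.
\]

Suppose that a random map $f$ is a bounded $C^k$ representation of $\tilde\rho$, and let $g=\mathfrak t\circ f$. Then
\[
\partial_1^k(h_i\circ g)=h_i'(g)\,\partial_1^kg+r_i,
\]
where $r_i$ involves only derivatives of $g$ of order less than $k$. Hence $r_i$ is Lipschitz with constant $C\|h_i\|_{C^{k+1}}$. On the ball, $\mathbb E|h_i'(g(x))|\le Cw_i$. Taking expectations, we obtain $d_i\le Cw_i$, with $C$ independent of $i$. This contradicts $\eps_i\to0$.
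\end{proof}

\begin{proof}[Proof of Theorem \ref{th:C}]
In part (i) we put $E=1$. Write $\nu=E\mu$ and $\sigma'=\nu(M)\sigma$. We first note that \eqref{eq:cheeger} is equivalent to
\begin{equation}\label{eq:dual}
\Big|\int h\dd(\sigma'-\nu)\Big|\le C\int|\nabla h|\dd\mu\qquad\text{for all }h\in C^1(M).
\end{equation}
Indeed, \eqref{eq:cheeger} implies \eqref{eq:dual} because $\sigma'\le C\nu$. Conversely, apply \eqref{eq:dual} to $C^1$ approximations of $|h-\int h\dd\sigma|$, and use the Poincar\'e inequality on $U$.

\textbf{Necessity.} Choose a $C^k$ function $s:X\to[0,1/2]$ that has a $C^k$ curve as a right inverse. The family in (i), composed with $s$, lies in $\cF_k(w,1)$. Restricting a representation to the curve proves necessity in (i).

For (ii) and small $\eps$, the family
\[
\mu_s=(1+\eps\sin(sE))\,\mu-\eps\Big(\int\sin(sE)\dd\mu\Big)\sigma
\]
gives in the same way a member of $\cF_1(w,E)$. A bounded Lipschitz representation implies
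\[
\Big|\int h\dd(\mu_s-\mu_0)\Big|\le C\int_0^s\!\!\int|\nabla h|\dd\mu_r\dd r\le Cs\int|\nabla h|\dd\mu.
\]
Dividing by $s$ and letting $s\to0$ yields \eqref{eq:dual}.

\textbf{Sufficiency, Step 1.} We construct a measure on paths of finite duration with initial law $2\nu$, final law $\nu+\sigma'$, and total occupation measure at most $C\mu$. In (i) the paths will be bounded in $C^k$ and at rest at both ends. In (ii) they will have bounded speed.

In (i), take twice a representation of the given family, and substitute $s=\phi(\tau)/2$.

In (ii), \eqref{eq:dual} and the Hahn--Banach theorem give a bounded Borel tangent field $V$ with
\[
\int h\dd(\sigma'-\nu)=\int\langle\nabla h,V\rangle\dd\mu.
\]
So the measures $\nu_s=(2-s)\nu+s\sigma'\ge\mu$, $s\in[0,1]$, solve the continuity equation in the ambient space, with the bounded velocity $V\,\mathrm d\mu/\mathrm d\nu_s$. The superposition principle \cite[Theorem 8.2.1]{AGS} states that a weakly continuous solution with bounded Borel velocity is the family of time marginals of a measure on integral curves. These curves stay in $M$. After reparametrisation by arc length, their total occupation measure is $|V|\mu$.

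\textbf{Step 2.} Disintegrate this measure with respect to the initial point, and run a path from $m$. At its endpoint, stop with probability $\mathrm d\sigma'/\mathrm d(\nu+\sigma')$. Otherwise run a new path from there, and repeat.

If $m$ is distributed according to $\nu$, then the $n$-th path starts with law $2^{1-n}\nu$. So the process stops almost surely, with final law $\sigma'$. Append a step inside $U$ to an independent point of law $\sigma$. For $\mu$-almost every $m$, we obtain a random path $\gamma_m$ from $m$ to a point of law $\sigma$. It has the same regularity as before, and
\[
\int E(m)\,\mathbb E\operatorname{occ}\gamma_m\dd\mu(m)\le C\mu.
\]

\textbf{Step 3.} Let $\rho$ belong to the class, with constant $C_1$. Let $W=\{t<t_1\}$ be a thin collar disjoint from $U$. For $m\in W$, use the path $\gamma_m(\tau/(\delta E(m)))$. The total occupation measure $\theta$ of these paths with respect to $\mu|_W$ is at most $C\delta\mu$. So $\theta\le\rho/4$ for small $\delta$, whatever $t_1$ is.

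Apply \eqref{eq:belt} with $g=(\rho-\theta)/w$ and $G=C_1$, and integrate with respect to $\mu|_W$. The maps are bounded in $C^k$ in (i), and are uniformly Lipschitz in (ii). They represent
\[
(\rho-\theta)\mathbf 1_W+\theta+\Big(C_1\mu(W)-\int_W(\rho-\theta)\dd\Vol\Big)\sigma.
\]
The coefficient of $\sigma$ is of class $C^k$ by dominated convergence, and it lies between $0$ and $C_1\mu(W)$. For small $t_1$, the remainder therefore satisfies the hypotheses of Proposition~\ref{pr:interior} on $M_{t_1}$.
\end{proof}

\section{Examples}\label{se:examples}

We begin with the families covered by \cite{JMPR}.

\begin{proof}[Proof of Proposition \ref{pr:old}]
We work with the density that appears in \eqref{eq:old}. The bounds derived below survive, with other constants, when it is multiplied by a positive continuous function of $m$. So the choice of reference volume does not matter.

The second condition in \eqref{eq:old}, with $\beta=0$, gives $B\le\rho/F$. The first then gives $|\partial_t\log\rho|\le\partial_t\log F$, which implies (D1). With $\theta=|\beta|/k$, we also get
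\[
|D^\beta\rho|\le(AB)^\theta\rho\le A\rho\lambda^{|\beta|},
\]
which is (D3).

For (D2), put $G=\int_0^t|D^\beta\rho|\dd s$. We know that $G\le A\rho B^{\theta-1}$, and we show that $G\le C\rho^\theta F^{1-\theta}$. This is clear for $\theta=1$. Otherwise $(1+1/k)\theta<1$.

Given $t$, let $t_0$ be the supremum of the $s\le t$ at which $B\ge\rho/(kF)$, or $0$ if there are none. If $t_0>0$, the desired bound holds at $t_0$ by continuity. On $(t_0,t]$ we have $|\partial_s\log\rho|\le\rho/(kF)$, so that
\[
\rho(s)\le\rho(t)\,(F(t)/F(s))^{1/k}.
\]
Hence $G(t_0)\le C\rho(t)^\theta F(t)^{1-\theta}$. Moreover,
\[
G(t)-G(t_0)\le A\int_{t_0}^t\Big(\frac\rho F\Big)^\theta\dd F\le A\rho(t)^\theta F(t)^{\theta/k}\int_0^{F(t)}v^{-(1+1/k)\theta}\dd v\le C\rho(t)^\theta F(t)^{1-\theta}.\qedhere
\]
\end{proof}

\begin{example}
Let $E=t^{-\gamma}$ with $\gamma\ge0$, and let $\alpha>0$. For $w=t^\alpha$, Theorem~\ref{th:B} shows that the whole class is representable exactly when $k\gamma\le1$. For $w=\exp(-t^{-\alpha})$, the condition is $k\gamma\le1+\alpha$. For $w=1$ and a general radial rate, it is $E\in L^k$.
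\end{example}

\begin{example}
The improvement is strict even for smooth densities. Let $X=[0,1]$, and let $\rho$ be a smooth family, positive in the interior, that is proportional to $e^{-1/t}(2+x\sin t^{-2})$ on the collar. It satisfies (D1)--(D3) for every $k$. But \eqref{eq:old} would force $|\partial_t\log\rho|\le\rho/F\asymp t^{-2}$, whereas the left-hand side reaches the order $t^{-3}$.
\end{example}

The next example shows that (D1) cannot be omitted from Theorem~\ref{th:A} when $k\ge2$. It also shows that the Hardy inequality on every ray is not sufficient by itself.

\begin{example}\label{ex:bump}
Let $X=M=[0,1]$ and $w_0=e^{-1/t}$. For $i\ge3$ put $t_i=2^{-i}$, $d_i=t_i^2$ and $m_i=w_0(t_i)$. Let $b_i$ be the affine image on $[t_i-d_i,t_i+d_i]$ of a fixed smooth bump of mass one, and put $b=\sum_im_ib_i$. Let $b_*\ge0$ be smooth and supported in $(1/2,3/4)$, with $\int b_*=\int b$. With a normalising constant $c_0$, define
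\[
\rho=c_0\big(w_0+(1+x)b+(2-x)b_*\big).
\]
This density is smooth on $X\times M$ and affine in $x$. It satisfies $|\partial_x\rho|\le\rho$. Since $w_0\asymp m_i$ on $Z_i=[t_i-2d_i,t_i+2d_i]$, it also satisfies $\int_0^t\rho\le Cw_0\le C\rho$. So (D2) and (D3) hold for every $k$.

We show that there is no bounded $C^2$ representation. Suppose that there is one, with $|f''|\le L$ and $L\ge1$. Fix a smooth probability density $\eta$ with compact support in $(0,1)$.

For large $i$, write $d=d_i$ and $S=\{t\in Z_i:|t-t_i|\ge d\}$. Let $0\le h\le1$ be smooth, equal to $1$ on $Z_i\setminus S$ and to $0$ outside $Z_i$, with $|h'|\le C/d$. Let $0\le\zeta\le1$ be smooth, with $\zeta(v)=0$ for $|v|\le4\sqrt L$ and $\zeta(v)=1$ for $|v|\ge8\sqrt L$. With $\zeta_f=\zeta(f'/\sqrt d)$, integration by parts gives
\[
\int(h\circ f)'\eta\dd x=\int h'(f)f'(1-\zeta_f)\eta\dd x-\int h(f)(\zeta_f\eta)'\dd x.
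\]

The first term is at most $Cd^{-1/2}|\{f\in S\}|$ in absolute value. The second integrand is at most $Cd^{-1/2}$, and it vanishes unless $f\in Z_i$ and $|f'|\ge4\sqrt{Ld}$.

Consider a point of the support of $\eta$ at which these two conditions hold. While $f$ moves monotonically through $Z_i$, the quantity $f'^2$ changes by at most $8Ld$, which is at most half its value at that point. So $f$ crosses all of $Z_i$, with speeds within a factor $\sqrt3$ of each other. The crossing takes time $O(\sqrt d)$, so it happens inside $X$ for large $i$. At least a third of this time is spent in $S$. Therefore
\[
\Big|\int(h\circ f)'\eta\dd x\Big|\le Cd^{-1/2}\,|\{x:f(x)\in S\}|.
\]

The expectation of the integral on the left is $c_0m_i$. The expectation of the right-hand side is at most $Cd^{-1/2}m_id$. Hence $c_0\le C\sqrt{d_i}$, which is false for large $i$.
\end{example}

\section{Further observations}

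\subsection{Representations of class $C^1$}
For $k=1$ and continuous data, (D2) is the only assumption needed. This follows from the monotone rearrangement of \cite{JMPR}.

\begin{proposition}\label{pr:one}
Let $\rho$ be admissible, with $\rho$ and $D_x\rho$ continuous on $X\times M$. If $|D_xF|\le A\rho$ on the collar, then the family is boundedly $C^1$-representable. For $M=[0,1]$, this condition is also necessary.
\end{proposition}

\begin{proof}
Put $b=\frac12\min_x\rho$, $\rho'=\rho-b$ and $F'=\int_0^t\rho'\dd s$. Let $0<2u_0<\inf F'(\cdot,\cdot,1)$. For $0<v\le2u_0$, the solution $q$ of $F'(x,a,q)=v$ is of class $C^1$ in $x$, and $|D_xq|\le2A$. With the measure $\Psi(v/u_0)\dd v\dd a$, these maps represent $\Psi(F'/u_0)\rho'$. For small $t_1$, the remainder is static on $\{t<t_1\}$ and satisfies the hypotheses of Proposition~\ref{pr:interior} on $M_{t_1}$.

Conversely, on $M=[0,1]$, a representation by $L$-Lipschitz maps gives
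\[
F(x,t-L|x-y|)\le F(y,t)\le F(x,t+L|x-y|).
\]
Letting $y\to x$ gives $|D_xF|\le C\rho$.
\end{proof}

\subsection{The known obstructions are not sufficient}
Two necessary conditions are given in \cite[Section 7]{JMPR}. The map $x\mapsto\mu_x$ must be Lipschitz for the distance $W_\infty$, and $x\mapsto\int h\dd\mu_x$ must be of class $C^k$ for every $h\in C^k(M)$. The second holds for all smooth densities.

Example~\ref{ex:bump} satisfies the first as well, by Proposition~\ref{pr:one}. So the two conditions do not suffice for any $k\ge2$, even when $X$ and $M$ are intervals. In dimension two they do not suffice for $k=1$ either. To see this, we place copies of the two-valued square root, as used in \cite{Lav19}, near the boundary.

\begin{proposition}\label{pr:root}
Let $X$ and $M$ be the closed unit disc in $\mathbb C$. There is a family with density in $C^\infty(X\times M)$, positive on $\mathring M$, that is Lipschitz for $W_\infty$ but is not boundedly Lipschitz representable.
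\end{proposition}

\begin{proof}
Let $w_0=\exp(-1/(1-|m|^2))$. For $n\ge3$ put $p_n=1-2^{-n}$, $s_n=4^{-n}$ and $m_n=\exp(-2^{n/2})$. Let $\kappa_n$ be the dilate of a fixed smooth probability density, supported in $\{|m|\le s_n/4\}$. Let $0\le\chi\le1$ be smooth and supported in $(1/2,2)$, with $\chi(1)=1$. We take $\rho$ proportional to
\[
w_0(m)+\sum_n\frac{m_n}2\sum_\pm\kappa_n\Big(m-p_n\pm s_n\,\chi(|x|/s_n)\sqrt{x/|x|}\Big).
\]
This function is smooth, because $m_n$ decays faster than every power of $s_n$. It is a static measure plus a mixture of pairs of atoms that move with bounded speed. So the family is Lipschitz for $W_\infty$.

Suppose that it is represented by $L$-Lipschitz maps $f$. For $x=s_ne^{i\varphi}$, let $d(\varphi)$ be the distance from $f(x)$ to the pair $p_n\pm s_ne^{i\varphi/2}$. With probability at least $cm_n$, we have $d(0)\le s_n/4$.

The open discs of radius $s_n$ about the two points are disjoint, and they are interchanged after a full turn. So $d$ cannot stay below $s_n$. As $d$ is $(L+1)s_n$-Lipschitz, it lies in $(s_n/4,s_n)$ on a set of angles of measure at least $1/(2L+2)$.

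At these angles, $f(x)$ is within $2s_n$ of $p_n$, in a region where only $w_0$ contributes to the density. Averaging over $\varphi$, we get
\[
m_n\le C\int_{|m-p_n|<2s_n}w_0\le C\exp(-2^n/3),
\]
which is false for large $n$.
\end{proof}

We have not found a checkable criterion that decides $C^k$-representability of every individual family. For $k\ge2$ and profiles outside the scope of Theorem~\ref{th:B}, our necessary and sufficient condition is limited to Theorem~\ref{th:C}(i). Example~\ref{ex:bump} shows that an explicit criterion for such profiles must go beyond the Hardy inequality.

\end{document}
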